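\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.91in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Short constructions of small complete 3-term progression free sets\\ in cyclic groups and vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\aavo}{a_{(2,-1)}}

\begin{document}
\maketitle

\begin{abstract}
A set without $3$-term arithmetic progressions is called complete if no element can be added to it without creating one. Csajb\'ok and Nagy recently proved that $\Z_m$ always has such a set of size less than $2\sqrt m$, and that for an odd prime $p$ the space $\F_p^n$ has one of size at most $C_{p,\varepsilon}\,n^{1+\varepsilon}p^{n/2}$. Their first proof relies on a computer search for $m\le80$, and the second on Weil's character sum estimate.

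We give short elementary proofs of both theorems. For cyclic groups we use a single induction on the modulus, and no computer. For vector spaces we use a union of two paraboloids. This also removes the factor $n^{1+\varepsilon}$: for every $n\ge17$ the set has at most $2p^{n/2+2}$ points, which is optimal up to a factor depending only on $p$.
\end{abstract}

\section{Introduction}

Let $G$ be an abelian group. By a $3$-AP we mean three distinct elements $g$, $g+d$, $g+2d$ of $G$. A subset of $G$ containing no $3$-AP is \emph{$3$-AP-free}, and an inclusion-maximal such subset is \emph{complete $3$-AP-free}. How large these sets can be has been studied since Erd\H{o}s and Tur\'an \cite{ET}; landmarks are the results of Behrend \cite{Behrend} and Roth \cite{Roth} for the integers and of Ellenberg and Gijswijt \cite{EG} for vector spaces.

Here we ask how small a complete set can be. Csajb\'ok and Nagy \cite{CN1} began a systematic study of this question, which is a close relative of the problem of small complete caps in finite geometry. They also introduced the following stronger form of completeness. Write
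\[
2A-A=\{2a-b:\ a,b\in A\}.
\]
A set $A\subseteq G$ is \emph{$(2,-1)$-avoiding} if $a+c=2b$ with $a,b,c\in A$ forces $a=b=c$. It is \emph{complete $(2,-1)$-avoiding} if moreover $2A-A=G$. These definitions agree with those of \cite{CN2}, because the pairs with $a=b$ contribute exactly $A$ to $2A-A$.

\begin{definition}
For a finite abelian group $G$, we write $a(3\text{-}\AP,G)$ and $\aavo(G)$ for the least size of a complete $3$-AP-free set and of a complete $(2,-1)$-avoiding set in $G$, respectively. The second value is $\infty$ when there is no such set.
\end{definition}

Counting pairs suggests $\sqrt{|G|}$ as the right order of magnitude. In \cite{CN1} this was confirmed for several families of groups, including $\Z_m$ with $\frac23 4^t<m<4^t$. The following theorem from the subsequent paper \cite{CN2} covers all cyclic groups.

\begin{theorem}[Csajb\'ok and Nagy \cite{CN2}]\label{thm:main}
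We have
\[
a(3\text{-}\AP,\Z_m)<2\sqrt m\quad(m\ge1)
\qquad\text{and}\qquad
\aavo(\Z_m)<2\sqrt m\quad(m\ge81).
\]
\end{theorem}

The proof in \cite{CN2} builds sets of subset sums, determines which diameters they can have, and then determines which moduli these diameters serve. The moduli $m\le80$ are settled by a computer-generated table. We use sets of the same kind, but need neither the two range computations nor the table.

For vector spaces, \cite[Problem~5.1]{CN1} asks whether the square-root lower bound is sharp up to a constant factor. Grace and Voloch \cite{GV} showed that it is for $p=3$, and they record Bishnoi's observation that this case also follows from the caps of Cossidente, Csajb\'ok, Marino and Pavese \cite{CCMP}. For an arbitrary odd prime, the second main theorem of \cite{CN2} states that
\begin{equation}\label{eq:old}
a(3\text{-}\AP,\F_p^n)\le C_{p,\varepsilon}\,n^{1+\varepsilon}p^{n/2}\qquad(\varepsilon>0,\ n\ge1),
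\end{equation}
so that $a(3\text{-}\AP,\F_p^n)=p^{n/2+o(n)}$. Its proof combines Weil's bound over a subfield, a product lemma and an induction on the dimension. Two questions are left open there: whether $n^{1+\varepsilon}$ can be dropped, and whether complete $(2,-1)$-avoiding sets obey a similar bound. Our argument uses none of these three tools and gives more than \eqref{eq:old}.

\begin{theorem}\label{thm:vector}
Let $p$ be an odd prime. Then
\[
\aavo(\F_p^n)\le 2p^2\cdot p^{n/2}\qquad(n\ge17).
\]
Consequently, for every $n\ge1$,
\[
\sqrt{2/3}\cdot p^{n/2}\le a(3\text{-}\AP,\F_p^n)\le p^8\cdot p^{n/2}.
\]
\end{theorem}

Some restriction on $n$ is necessary in the first statement, since $\F_5$ has no complete $(2,-1)$-avoiding set \cite{CN1}.

The proofs run as follows. Section~\ref{sec:prelim} collects three easy facts. In Section~\ref{sec:cyclic} we pass from a modulus $d$ to any modulus between $3d$ and $4d$ by adding one translate of the set. This proves Theorem~\ref{thm:main} outside four short ranges of $m$, where we extend a smaller set arbitrarily and bound the number of added points. In Section~\ref{sec:vector} we place two paraboloids in two subspaces. Each paraboloid covers its own subspace, and the pairs with one point on each cover everything else.

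\section{Avoidance, covering and completeness}\label{sec:prelim}

The facts below are standard, cf.\ \cite{CN1,CN2}.

\begin{proposition}\label{prop:basic}
Let $A$ be a subset of a finite abelian group $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\in(2A-A)\setminus A$, then $A\cup\{x\}$ contains a $3$-AP.
\item Every complete $(2,-1)$-avoiding set is complete $3$-AP-free.
\item If $|G|$ is odd and $A$ is complete $3$-AP-free, then $|A|^2\ge\frac23|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), write $x=2a-b$ with $a,b\in A$. As $x\notin A$, we have $a\ne b$, so $b,a,x$ is a $3$-AP. A $(2,-1)$-avoiding set is clearly $3$-AP-free, so (ii) follows from (i). In (iii), two points lie in at most three $3$-APs, whence $|G|\le|A|+3\binom{|A|}2\le\frac32|A|^2$.
\end{proof}

\section{Complete $3$-AP-free sets in cyclic groups}\label{sec:cyclic}

\subsection{Moduli between $3^n$ and $4^n$}

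The sets in the next lemma are subset-sum sets, as in \cite{CN1,CN2}. What shortens the argument is that we fix the modulus first and choose the largest summand from it.

\begin{lemma}\label{lem:doubling}
Let $n\ge0$ and $3^n\le\ell\le4^n$ be integers. There is a $(2,-1)$-avoiding set $P\subseteq\Z$, contained in $[0,\ell/2)$, such that $|P|\le2^n$ and $2P-P$ contains $\ell$ consecutive integers.
\end{lemma}

\begin{proof}
For $n=0$ take $P=\{0\}$. For $n\ge1$ put $d=\min\{\lfloor\ell/3\rfloor,4^{n-1}\}$. Then
\[
3^{n-1}\le d\le4^{n-1}\qquad\text{and}\qquad 3d\le\ell\le4d.
\]
Only $\ell\le4d$ needs comment. It is clear if $d=4^{n-1}$. Otherwise $n\ge2$ and $d=\lfloor\ell/3\rfloor\ge3$, so $\ell\le3d+2\le4d$.

Let $P'\subseteq[0,d/2)$ be the set given by induction for $n-1$ and $d$, and put
\[
P=P'+\{0,d\}.
\]
Then $|P|\le2^n$ and $P\subseteq[0,3d/2)\subseteq[0,\ell/2)$. Since $2P'-P'$ contains $d$ consecutive integers, the set
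\[
2P-P=(2P'-P')+\{-d,0,d,2d\}
\]
contains $4d\ge\ell$ consecutive integers.

Finally, suppose that $(a+\alpha d)+(c+\gamma d)=2(b+\beta d)$ with $a,b,c\in P'$ and $\alpha,\beta,\gamma\in\{0,1\}$. The numbers $a+c$ and $2b$ lie in $[0,d)$ and are congruent modulo $d$, so they are equal. Hence $a=b=c$. Then $\alpha+\gamma=2\beta$, which gives $\alpha=\beta=\gamma$.
\end{proof}

\begin{corollary}\label{cor:mod}
If $3^n\le\ell\le4^n$ and $m\ge\ell$, then $\Z_m$ has a $(2,-1)$-avoiding subset $P$ such that $|P|\le2^n$ and $2P-P$ contains $\ell$ consecutive residues.
\end{corollary}

\begin{proof}
Reduce the set of Lemma~\ref{lem:doubling} modulo $m$. For $a,b,c$ in that set, $a+c$ and $2b$ lie in $[0,m)$, so they are congruent only if they are equal.
\end{proof}

\subsection{All moduli}

In place of a computer search we use one observation of Erd\H{o}s and Tur\'an \cite{ET}.

\begin{lemma}\label{lem:eight}
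A $3$-AP-free set contains at most four of any eight consecutive integers.
\end{lemma}

\begin{proof}
Suppose that five elements of $\{1,\dots,8\}$ form a $3$-AP-free set. By symmetry, we may assume that three of them are at most $4$, so the set contains $\{1,2,4\}$ or $\{1,3,4\}$. The first triple excludes $3,6,7$, so the set contains the progression $2,5,8$. The second excludes $2,5,7$, so the set contains $4,6,8$.
\end{proof}

It follows that a $3$-AP-free subset of $\Z_m$ has at most four elements in any block of at most eight consecutive residues.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $n\ge0$ by $4^{n-1}<m\le4^n$, so that $2^n<2\sqrt m$. If $m\ge3^n$, then Corollary~\ref{cor:mod} with $\ell=m$ gives a complete $(2,-1)$-avoiding set of size at most $2^n$. It is complete $3$-AP-free by Proposition~\ref{prop:basic}(ii). Since $3^n<4^{n-1}$ for $n\ge5$, this settles every $m$ except
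\[
m=2,\qquad 5\le m\le8,\qquad 17\le m\le26,\qquad 65\le m\le80.
\]
In particular, both assertions hold for $m\ge81$.

In the first two cases, every complete $3$-AP-free set has size at most $\min\{m,4\}<2\sqrt m$. In the last two cases $n$ is $3$ or $4$. Apply Corollary~\ref{cor:mod} with $n-1$ in place of $n$ and with $\ell=4^{n-1}$, and extend the resulting set $P$ in any way to a complete $3$-AP-free set $A\subseteq\Z_m$. By Proposition~\ref{prop:basic}(i), $A\setminus P$ is disjoint from $2P-P$, so it lies in a block of $m-4^{n-1}$ consecutive residues. Lemma~\ref{lem:eight} now gives
\[
|A|\le
\begin{cases}
4+4=8 & \text{if }17\le m\le24,\\
4+4+(m-24)=m-16 & \text{if }m\in\{25,26\},\\
8+4+4=16 & \text{if }65\le m\le80.
\end{cases}
\]
In each case $|A|<2\sqrt m$.
\end{proof}

\section{Complete $3$-AP-free sets in vector spaces}\label{sec:vector}

Throughout this section $p$ is an odd prime, $q=p^k$, and $\delta$ is a nonsquare in $\F_q$. Put
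\[
N(s,u)=u^2-\delta s^2\qquad(s,u\in\F_q).
\]
This is the norm of $u+s\sqrt\delta$ from $\F_{q^2}$ to $\F_q$. Thus $N$ vanishes only at $(0,0)$ and takes every nonzero value exactly $q+1$ times.

\subsection{Paraboloids}

For $i\in\{1,2\}$ consider the elliptic paraboloid
\[
\Pi_i=\{(s,u,iN(s,u)):\ s,u\in\F_q\}\subseteq\F_q^3 .
\]
Its completeness was proved in \cite{GV} for $p=3$, and the computation below is the one behind the quadratic graph criterion of \cite{CN2}. We need the additional fact that a few plane sections can be spared.

\begin{lemma}\label{lem:paraboloid}
The set $\Pi_i$ is $(2,-1)$-avoiding. If $J\subseteq\F_q$ and $4|J|\le q$, then every point of $\F_q^3\setminus\Pi_i$ equals $2a-b$ for some $a,b\in\Pi_i$ whose first coordinates are not in $J$.
\end{lemma}

\begin{proof}
Write $\varphi(w)=(w,iN(w))$ for $w\in\F_q^2$. As $N$ is a quadratic form, for all $w,z\in\F_q^2$ we have
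\begin{equation}\label{eq:second}
2\varphi(w+z)-\varphi(w+2z)=\varphi(w)-(0,0,2iN(z)).
\end{equation}
Any two points of $\Pi_i$ can be written as $\varphi(w+z)$ and $\varphi(w+2z)$, and the right-hand side lies on $\Pi_i$ only if $z=0$. This proves avoidance.

A point outside $\Pi_i$ has the form $\varphi(w)-(0,0,h)$ with $h\ne0$. Each of the $q+1$ solutions $z$ of $2iN(z)=h$ represents it by \eqref{eq:second}. Requiring the first coordinates of $w+z$ and $w+2z$ to avoid $J$ forbids at most $2|J|$ values for the first coordinate of $z$. Each value occurs in at most two solutions, so at most $4|J|<q+1$ solutions are lost.
\end{proof}

\subsection{A construction with two paraboloids}

A paraboloid has $q^2$ points, which is far more than the square root of $|\F_q^3|$, but exactly the square root of $|\F_q^4|$. We therefore glue two copies of $\F_q^3$ into a space slightly smaller than $\F_q^4$. Unions of quadrics lying in different subspaces are an old source of small complete caps, going back to Segre \cite{Segre}. The cancellation of quadratic terms at the end of the proof is the device that Grace and Voloch \cite{GV} use for two parabolas in characteristic~$3$.

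\begin{theorem}[Two-paraboloid construction]\label{thm:two}
If $1\le j\le k-2$, then $\F_p^{4k-j}$ contains a complete $(2,-1)$-avoiding set of size at most $2p^{2k}$.
\end{theorem}

\begin{proof}
Let $J$ be a $j$-dimensional $\F_p$-subspace of $\F_q$, so that $4|J|\le q$. We work in
\[
G=\F_q^4\,/\,\{(r,-r,r,0):\ r\in J\}\cong\F_p^{4k-j},
\]
and write $[s,t,x,y]$ for the class of $(s,t,x,y)$. Consider the subspaces
\[
W_1=\{[s,t,x,y]:\ t\in J\},\qquad W_2=\{[s,t,x,y]:\ s\in J\}.
\]
The maps $(s,x,y)\mapsto[s,0,x,y]$ and $(t,x,y)\mapsto[0,t,x,y]$ are $\F_p$-linear bijections from $\F_q^3$ onto $W_1$ and $W_2$, respectively. Under either map, a point lands in $W_1\cap W_2$ exactly when its first coordinate is in $J$. Let $S_i\subseteq W_i$ be the image of $\Pi_i$, that is,
\[
S_1=\{[s,0,u,N(s,u)]:\ s,u\in\F_q\},\qquad
S_2=\{[0,t,v,2N(t,v)]:\ t,v\in\F_q\},
\]
and define
\[
A=(S_1\setminus W_2)\cup(S_2\setminus W_1)\cup(S_1\cap S_2).
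\]
Then $|A|\le2q^2$, and $A\cap W_i\subseteq S_i$ for $i=1,2$.

We begin with avoidance. Let $a+c=2b$ with $a,b,c\in A$. Two of these three points lie in the same subspace $W_i$, and hence so does the third. All three are then in $S_i$, so $a=b=c$ by Lemma~\ref{lem:paraboloid}.

Next we show that every $g\in G\setminus A$ is in $2A-A$. If $g\in W_1\cup W_2$, then the definition of $A$ shows that $g\in W_i\setminus S_i$ for some $i$. Lemma~\ref{lem:paraboloid} gives $g=2a-b$ with $a,b\in S_i\setminus(W_1\cap W_2)\subseteq A$.

Otherwise $g=[s,t,x,y]$ with $s,t\notin J$. Since $J\ne\{0\}$, we can choose the representative so that $x\ne0$. For any $u,v\in\F_q$, the points
\[
a=[0,\,t/2,\,v,\,2N(t/2,v)]\in S_2\setminus W_1,\qquad
b=[-s,\,0,\,u,\,N(-s,u)]\in S_1\setminus W_2
\]
belong to $A$, and
\[
2a-b=[s,\ t,\ 2v-u,\ (2v-u)(2v+u)+\delta s^2-\delta t^2].
\]
This equals $g$ when $u$ and $v$ solve the linear system
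\[
2v-u=x,\qquad 2v+u=\frac{y-\delta s^2+\delta t^2}{x},
\]
which has a solution because $p$ is odd.
\end{proof}

\subsection{All dimensions}

The parameter $j$ takes care of the residue of $n$ modulo $4$, so no padding is needed.

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
For $n\ge17$ put $k=\lfloor n/4\rfloor+1$ and $j=4k-n\in\{1,2,3,4\}$. Then $j\le k-2$: we have $k=5$ and $j\le3$ for $17\le n\le19$, while $k\ge6$ for $n\ge20$. Theorem~\ref{thm:two} gives
\[
a(3\text{-}\AP,\F_p^n)\le\aavo(\F_p^n)\le2p^{(n+j)/2}\le2p^2\cdot p^{n/2}\le p^8\cdot p^{n/2}.
\]
For $n\le16$, every complete $3$-AP-free set has at most $p^n\le p^8\cdot p^{n/2}$ points. The lower bound is Proposition~\ref{prop:basic}(iii).
\end{proof}

\begin{remark}
The set $A$ of Theorem~\ref{thm:two} is also a complete cap of $\mathrm{AG}(4k-j,p)$. Indeed, three collinear points of $A$ would lie in one $W_i$, hence on $S_i$, and an elliptic paraboloid has no three collinear points. Since $2A-A=G$, every point outside $A$ is on a secant.
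\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm:vector} determines the order of magnitude of $a(3\text{-}\AP,\F_p^n)$ and, for $n\ge17$, of $\aavo(\F_p^n)$, for each fixed odd prime $p$. Our constant depends on $p$. The factor $p^{j/2}$ arises from the subspace $J$, which we need both to arrange $x\ne0$ and to reach every dimension. We do not know whether a constant independent of $p$ is possible.

For cyclic groups we obtain the same constant $2$ as \cite{CN2}, and we leave open whether it can be lowered for all large $m$. The computer search in \cite{CN2} also gives the exact minima for $m\le80$. Theorem~\ref{thm:main} does not require these values, and our argument does not recover them.

\end{document}
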